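\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\Cc}{\mathbf{C}_{\mathbf{c}}^{\infty}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\eo}{\mathbf{EO}}
\newcommand{\god}{\mathbf{God}}
\newcommand{\oo}[1]{\mathopen]#1\mathclose[}
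\newcommand{\co}[1]{[#1\mathclose[}

\title{\textbf{Moving flux constraints in the LWR model:\\
a short proof of well-posedness and convergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Sylla's theorem on the LWR model with flux constraints
along finitely many moving and crossing interfaces: the admissible entropy solution exists, is
unique and $\Lp{1}$-stable, and is the a.e.\ limit of a finite volume scheme. The proof works with
the cumulative vehicle count. It needs no traces, germs, doubling of variables or $\BV$ estimates.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a flux $f \in \Ck{2}([0,1])$ such that
\begin{equation}\label{flux}
f(0) = f(1) = 0, \qquad f'' \leq -\mu < 0,
\end{equation}
a horizon $0 < T \leq +\infty$, and for $i = 1, \dots, J$ a Lipschitz trajectory $y_i$ and a
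bounded measurable constraint $q_i$, both defined on $\oo{s_i, T_i} \subset \oo{0,T}$. For
$\rho_o \in \Lp{\infty}(\R, [0,1])$, we study the problem
\begin{equation}\label{problem}
\left\{
\begin{aligned}
\p_t \rho + \p_x f(\rho) &= 0 && \text{in } \Omega := \R \times \oo{0,T}, \\
\rho(\cdot, 0) &= \rho_o && \text{in } \R, \\
\bigl(f(\rho) - \dot y_i(t) \rho\bigr)\big|_{x = y_i(t)} &\leq q_i(t)
&& \text{for } t \in \oo{s_i, T_i}, \ 1 \leq i \leq J.
\end{aligned}
\right.
\end{equation}
Let $E$ be the set made of $0$, the $s_i$, the $T_i$ and the times at which two trajectories meet.
As in \cite{Sylla}, we assume throughout that
\begin{equation}\label{assumption}
E \text{ is finite}, \qquad q_i \geq \max\{0, -\dot y_i\} \quad \text{a.e., for every } i.
\end{equation}
The inequality says that the empty road and the full jam obey the constraints. The upper bound on
$q_i$ that is also assumed in \cite{Sylla} will not be needed.

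The following works are the closest to this one.
\begin{itemize}
\item One fixed interface was treated by Colombo and Goatin \cite{CG} and by Andreianov, Goatin and
Seguin \cite{AGS}. Sylla \cite{Sylla} proved that \eqref{problem} is well posed and that a finite
volume scheme on a locally moving mesh converges to its solution. The theorem, the notion of
solution and the scheme discussed below are his. His uniqueness proof passes to a second notion of
solution, based on strong traces and on the germs of \cite{AKR}, and then doubles the variables.
His compactness proof uses the localized $\BV$ estimates of Towers \cite{Towers}. More general
couplings at moving interfaces are studied in \cite{AS}.
\item In traffic theory, Daganzo \cite{Daganzo} described the cumulative vehicle count by a
variational principle in which moving bottlenecks are shortcuts.
\item For a fixed interface, the count solves a Hamilton--Jacobi equation with a flux limiter in
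the sense of Imbert and Monneau \cite{IM}. The link with the conservation law is proved in
\cite{CFGM}, where solutions are again described by traces and germs. Limiters that are only
measurable in time are treated by Briani \cite{Briani}.
\item De Lellis, Otto and Westdickenberg \cite{DOW} obtained the viscosity inequality for Burgers'
equation from an entropy inequality, by averaging over small sublevel sets of the potential; see
also \cite{BR}.
\end{itemize}

Our contribution is a shorter proof of the results of \cite{Sylla}, namely convergence of the
scheme, stability and well-posedness (Theorems \ref{th:convergence} and \ref{th:stability},
Corollary \ref{cor:wp}). We use the count $N$, defined by $\p_x N = -\rho$ and $\p_t N = f(\rho)$.
The constraints become $\frac{\mathrm{d}}{\mathrm{d}t} N(y_i(t),t) \leq q_i(t)$, which makes sense
without traces. To compare two counts, we test the entropy inequality with a truncation $w$ of
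their regularized difference. The interface term is then absorbed by the elementary bound
\[
2\, w(y_i(t), t) \leq \int_\R |\p_x w(x,t)| \dd x,
\]
whose constant $2$ is exactly the one in the definition of solutions. We have not seen this step
elsewhere. Crossings need no treatment, because $N$ is continuous in time. For the scheme, the
discrete counts are compact by the Arzel\`a--Ascoli theorem, and a one-sided Lipschitz bound turns
their uniform convergence into pointwise convergence of the densities. One discrete inequality
gives both the entropy inequalities and the stability estimate.

Several ideas are borrowed. The localization in Lemma \ref{lem:contact} follows \cite{DOW}.
Regularizing along an interface more strongly than across it comes from \cite{BBC, BC}, and
absorbing measurable coefficients in a time integral comes from \cite{Ishii}. Lemma \ref{lem:kato}
is the argument of Crandall and Majda \cite{CM}. Discrete one-sided bounds go back to Brenier and
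Osher \cite{BO}, and Lemma \ref{lem:osl} is the bound of \cite{Towers, Sylla}, with a shorter
proof. No result of these papers is assumed: we rely only on calculus for Lipschitz functions and
on standard real analysis.

Section \ref{sec:uniqueness} proves uniqueness, directly for several trajectories. Section
\ref{sec:existence} defines the scheme and proves its convergence. Section \ref{sec:wp} deduces
stability and well-posedness. The one-sided Lipschitz bound is proved in Appendix \ref{app}.

\section{Uniqueness for the multiple trajectory problem}
\label{sec:uniqueness}

\subsection{Definition of solutions and potentials}

We write $z = (x,t)$, $a \vee b = \max\{a,b\}$, $a \wedge b = \min\{a,b\}$, $a^+ = a \vee 0$, and
\begin{gather*}
F_v(\rho) := f(\rho) - v\rho, \qquad \Phi(a,b) := \sgn(a-b)\bigl(f(a) - f(b)\bigr), \\
v_{\max} := \max_i \|\dot y_i\|_{\Lp{\infty}}, \qquad L := \|f'\|_{\Lp{\infty}} + v_{\max}.
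\end{gather*}
The interface $\Gamma_i$ is the closure of $\{(y_i(t), t) : s_i < t < T_i\}$.

\begin{definition}[\cite{Sylla}]\label{def:solution}
A function $\rho \in \Lp{\infty}(\Omega, [0,1])$ is an \emph{admissible entropy solution} to
\eqref{problem} if the following two conditions hold.

(i) For every $\kappa \in [0,1]$ and every nonnegative $\varphi \in \Cc(\R \times \co{0,T})$,
\begin{equation}\label{entropy}
\begin{aligned}
\iint_\Omega \bigl( |\rho - \kappa| \p_t \varphi + \Phi(\rho, \kappa) \p_x \varphi \bigr) \dd x \dd t
&+ \int_\R |\rho_o - \kappa| \varphi(x,0) \dd x \\
&+ 2 \sum_{i=1}^J \int_{s_i}^{T_i} \bigl(F_{\dot y_i}(\kappa) - q_i\bigr)^+ \varphi(y_i(t),t) \dd t
\geq 0.
\end{aligned}
\end{equation}

(ii) For every $i$ and every nonnegative $\varphi \in \Cc(\R \times \oo{s_i,T_i})$ whose support
meets no interface other than $\Gamma_i$,
\begin{equation}\label{constraint}
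- \iint_{\{x > y_i(t)\}} \bigl( \rho \p_t \varphi + f(\rho) \p_x \varphi \bigr) \dd x \dd t
\leq \int_{s_i}^{T_i} q_i(t) \varphi(y_i(t),t) \dd t.
\end{equation}
\end{definition}

By mollification, \eqref{entropy} extends to nonnegative Lipschitz test functions with compact
support in $\Omega$. We call \emph{potential} of $\rho$ a Lipschitz function $N$ on
$\R \times \co{0,T}$ such that
\begin{equation}\label{potential}
\p_x N = -\rho, \qquad \p_t N = f(\rho), \qquad N(x,0) = -\int_0^x \rho_o.
\end{equation}

\begin{lemma}\label{lem:potential}
If $\rho$ satisfies (i), then it has a potential. If $\rho$ has a potential $N$, then (ii) is
equivalent to
\begin{equation}\label{constraintN}
\frac{\mathrm{d}}{\mathrm{d}t} N(y_i(t),t) \leq q_i(t)
\quad \text{for every } i \text{ and a.e. } t \in \oo{s_i,T_i}.
\end{equation}
\end{lemma}

\begin{proof}
For $\kappa \in \{0,1\}$, the last term of \eqref{entropy} vanishes by \eqref{assumption}. These two
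inequalities say that $\rho$ is a weak solution with datum $\rho_o$, so $N$ exists. Next, the
left-hand side of \eqref{constraint} is the integral of
$\p_x (N \p_t \varphi) - \p_t (N \p_x \varphi)$ over $\{x > y_i(t)\}$. By the divergence theorem it
equals
\[
- \int N(y_i(t),t) \, \frac{\mathrm{d}}{\mathrm{d}t} \bigl[\varphi(y_i(t),t)\bigr] \dd t
= \int \frac{\mathrm{d}}{\mathrm{d}t} \bigl[N(y_i(t),t)\bigr] \, \varphi(y_i(t),t) \dd t.
\]
The equivalence follows, since $\Gamma_i$ meets the other interfaces only at times in $E$.
\end{proof}

\subsection{Comparison of potentials}

We call \emph{subsolution} a Lipschitz function $W$ on $\R \times \co{0,T}$ that satisfies
\eqref{constraintN} in place of $N$, and such that $-\p_x W \in [0,1]$ and
$\p_t W \leq f(-\p_x W)$ a.e. The potential of an admissible entropy solution is a subsolution. We
show that it is the largest one with its initial value.

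\begin{lemma}[Regularization]\label{lem:regularization}
Let $W$ be a subsolution and $z_o = (x_o,t_o) \in \Omega$ with $t_o \notin E$. On a small closed
ball $B$ centered at $z_o$, which meets at most one interface, $W$ is a uniform limit of Lipschitz
functions $\phi$ such that $k := -\p_x \phi$ is continuous, $0 \leq k \leq 1$, and
\begin{equation}\label{smoothsub}
\p_t \phi \leq f(k) \quad \text{a.e. in } B, \qquad
\p_t \phi \leq q_i + \dot y_i \, k \quad \text{a.e. near } \Gamma_i \cap B, \text{ for every } i.
\end{equation}
The neighborhood of $\Gamma_i \cap B$ may depend on $\phi$.
\end{lemma}

\begin{proof}
If $z_o \in \Gamma_i$, let $(y,q) := (y_i,q_i)$ and take $B$ so small that it meets no other
interface. If $z_o$ is on no interface, take $B$ meeting none, and let $y \equiv x_o$,
$q \equiv \max f$. In both cases, the Lipschitz function $U(\xi,t) := W(y(t) + \xi, t)$ satisfies,
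for $t$ near $t_o$,
\[
\sigma := -\p_\xi U \in [0,1], \qquad \p_t U \leq f(\sigma) - \dot y \sigma, \qquad
\frac{\mathrm{d}}{\mathrm{d}t} U(0,t) \leq q \qquad \text{a.e.}
\]
Let $U^\eps(\xi,t)$ be the mean of $U$ over $[\xi, \xi + \eps^2] \times [t, t+\eps]$. Then $U^\eps$
is $\Ck{1}$, and $k := -\p_\xi U^\eps$ is the mean of $\sigma$ over the same rectangle. Put
\[
e_\eps(t) := 4\eps + \fint_t^{t+\eps}
\bigl( |\dot y(\tau) - \dot y(t)| + |q(\tau) - q(t)| \bigr) \dd \tau,
\]
which is bounded and tends to $0$ in $\Lp{1}$ near $t_o$. Jensen's inequality gives
\[
\p_t U^\eps \leq f(k) - \dot y(t) k + e_\eps(t).
\]
Since $U$ is $1$-Lipschitz in $\xi$, we also have, for $|\xi| \leq \eps^2$,
\[
\p_t U^\eps(\xi,t)
= \fint_\xi^{\xi + \eps^2} \frac{U(\zeta, t+\eps) - U(\zeta,t)}{\eps} \dd \zeta
\leq \frac{U(0,t+\eps) - U(0,t)}{\eps} + 4\eps \leq q(t) + e_\eps(t).
\]
The function $\phi(x,t) := U^\eps(x - y(t), t) - \int_{t_o}^t e_\eps$ has
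$\p_t \phi = \p_t U^\eps + \dot y k - e_\eps$. Hence it satisfies \eqref{smoothsub}, and it tends to
$W$ uniformly on $B$ as $\eps \to 0$.
\end{proof}

\begin{lemma}[No contact]\label{lem:contact}
Let $N$ be the potential of an admissible entropy solution $\rho$, and let $B$, $\phi$ be as in
Lemma \ref{lem:regularization}. If $P \in \Ck{1}(B)$ satisfies $\p_t P > L |\p_x P|$, then
$u := \phi - P - N$ has no local maximum in the interior of $B$.
\end{lemma}

\begin{proof}
Suppose that $z_1$ is one. Adding $|z - z_1|^2$ to $P$ preserves the assumption near $z_1$, so we
may take the maximum to be strict. Set $\kappa := -\p_x(\phi - P)(z_1)$. The difference quotients of
$N$ in $x$ lie in $[-1,0]$, so maximality gives $\kappa \in [0,1]$. Let
\[
r(t) := \bigl(F_{\dot y_i(t)}(\kappa) - q_i(t)\bigr)^+ \quad \text{if } z_1 \in \Gamma_i, \qquad
r := 0 \quad \text{if } z_1 \text{ is on no interface.}
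\]
In the first case $f(\kappa) - r = f(\kappa) \wedge (q_i + \dot y_i \kappa)$. In both cases,
\eqref{smoothsub} therefore gives $\p_t \phi \leq f(\kappa) - r + L|k - \kappa|$ a.e.\ near $z_1$.
Since $|k - \kappa| = |\p_x P|$ at $z_1$, there is $\eta > 0$ such that, a.e.\ near $z_1$,
\begin{equation}\label{du}
\p_t u \leq f(\kappa) - f(\rho) - r - \eta, \qquad \p_x u = \rho - \kappa + \omega,
\end{equation}
where $\omega := \p_x(\phi - P) + \kappa$ is continuous and vanishes at $z_1$.

For small $\delta > 0$, let $w := (u - u(z_1) + \delta)^+$ in a fixed small ball around $z_1$, and
$w := 0$ outside. This function is Lipschitz with compact support. The nonempty open set
$A := \{w > 0\}$ shrinks to $z_1$ as $\delta \to 0$, and $\nabla w = \mathbf{1}_A \nabla u$ a.e.
From $\iint \p_t w = 0$ and \eqref{du} we get
\begin{equation}\label{lower}
\eta \leq \fint_A \bigl(f(\kappa) - f(\rho)\bigr) \leq L \fint_A |\rho - \kappa|.
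\end{equation}
Now take $\varphi = w$ in \eqref{entropy}. Since $2 w(y_i(t),t) \leq \int_\R |\p_x w| \dd x$, the
interface term is at most $\iint_A r |\p_x u|$. Using \eqref{du}, we obtain
\begin{align*}
0 &\leq \fint_A \Bigl( |\rho - \kappa| \p_t u + \Phi(\rho,\kappa) \p_x u + r |\p_x u| \Bigr) \\
&\leq \fint_A \Bigl( |\rho - \kappa| \bigl(f(\kappa) - f(\rho)\bigr)
+ \Phi(\rho,\kappa)(\rho - \kappa) \Bigr) - \eta \fint_A |\rho - \kappa| + C \sup_A |\omega|,
\end{align*}
with $C$ independent of $\delta$. The first integrand on the last line is identically zero. Hence
$\fint_A |\rho - \kappa| \to 0$ as $\delta \to 0$, which contradicts \eqref{lower}.
\end{proof}

\begin{theorem}\label{th:uniqueness}
Let $N$ be the potential of an admissible entropy solution and let $W$ be a subsolution with
$W(\cdot,0) \leq N(\cdot,0)$. Then $W \leq N$. In particular, \eqref{problem} has at most one
admissible entropy solution.
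\end{theorem}

\begin{proof}
The set $E$ is finite and $W$, $N$ are continuous. It is therefore enough to show that if
$W \leq N$ at time $a$, then $W \leq N$ on $\R \times \co{a,b}$ for every bounded interval
$\oo{a,b} \subset \oo{0,T} \setminus E$. For $\theta > 0$, let
\[
P(x,t) := \theta \Bigl( \sqrt{1 + x^2} + Lt + \frac{1}{b-t} \Bigr),
\quad \text{so that} \quad P > 0 \quad \text{and} \quad \p_t P > L|\p_x P|.
\]
As $W - N$ is bounded above on $\R \times \co{a,b}$, the function $W - P - N$ attains its maximum
there, at some $z_o = (x_o,t_o)$. Suppose that $t_o > a$. Add $|z - z_o|^2$ to $P$, which makes the
maximum strict, and shrink the ball $B$ of Lemma \ref{lem:regularization} so that
$\p_t P > L|\p_x P|$ still holds on $B$. For $\phi$ close enough to $W$, the maximum of
$\phi - P - N$ over $B$ is attained in the interior, contrary to Lemma \ref{lem:contact}. Thus
$t_o = a$ and $W - N \leq P$. Let $\theta \to 0$.

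If two admissible entropy solutions have the same datum, each potential lies below the other, so
the solutions coincide.
\end{proof}

\section{Existence for the multiple trajectory problem}
\label{sec:existence}

\subsection{The moving mesh and the scheme}

Fix $\lambda = \Delta t / \Delta x$ satisfying the CFL condition
\begin{equation}\label{cfl}
2 L \lambda \leq 1,
\end{equation}
and let $t^n := n \Delta t$. A \emph{gate} is a triple $(p,v,c)$ made of a position $p \in \R$, a
speed $|v| \leq v_{\max}$ and a capacity $c \geq \max\{0,-v\}$. Each step $[t^n, t^{n+1}]$ is given
at most $J$ gates, with positions at least $\Delta x$ apart. The step is \emph{regular} if it does
not meet $E$ and its gates are
\[
\Bigl( y_i(t^n), \ \fint_{t^n}^{t^{n+1}} \dot y_i, \ \fint_{t^n}^{t^{n+1}} q_i \Bigr)
\quad \text{for the } i \text{ such that } [t^n,t^{n+1}] \subset \oo{s_i,T_i}.
\]
Our only requirement on the gates is the following:
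\begin{equation}\label{consistent}
\text{for every compact } I \subset \oo{0,T} \setminus E, \text{ all steps meeting } I
\text{ are regular for small } \Delta x.
\end{equation}
It is met by the \emph{basic choice}, in which a step is regular whenever this is possible and has
no gate otherwise.

The \emph{nodes} $\cdots < \chi_j < \chi_{j+1} < \cdots$ of step $n$ are the positions of its gates,
together with the points of $\Delta x \, \Z$ at distance at least $\Delta x$ from all these
positions. The cells $K_j := \oo{\chi_j, \chi_{j+1}}$ have lengths between $\Delta x$ and
$3 \Delta x$. We denote by $\Pi^n$ the operator of averaging over these cells. Let
$\overline{\rho}$ be the maximum point of $f$, and let
\[
f_+(a) := f(a \wedge \overline{\rho}), \qquad
f_-(b) := f(b \vee \overline{\rho}) - f(\overline{\rho}), \qquad
\eo(a,b) := f_+(a) + f_-(b).
\]
The Godunov flux $\god^v(a,b)$ is $\min_{[a,b]} F_v$ if $a \leq b$, and $\max_{[b,a]} F_v$
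otherwise. Given cell values $\rho = (\rho_j)_j$, each node has a speed $v_j$ and a flux $G_j$:
\[
\begin{aligned}
v_j &:= v, & G_j(\rho) &:= \god^v(\rho_{j-1}, \rho_j) \wedge c && \text{at a gate } (\chi_j, v, c), \\
v_j &:= 0, & G_j(\rho) &:= \eo(\rho_{j-1}, \rho_j) && \text{at the other nodes.}
\end{aligned}
\]
In both cases $G_j$ is nondecreasing in $\rho_{j-1}$, nonincreasing in $\rho_j$, $L$-Lipschitz in
each of them, and bounded by $L$ in absolute value.

The scheme starts from $\rho^0 := \Pi^0 \rho_o$. In step $n$, the cell $K_j$ moves to
$\widetilde K_j := \oo{\chi_j + v_j \Delta t, \chi_{j+1} + v_{j+1} \Delta t}$, which is nonempty by
\eqref{cfl}. With $\rho = \rho^n$, we define $\widetilde\rho = \widetilde\rho_j$ on $\widetilde K_j$
by conservation, and then average over the next mesh:
\begin{equation}\label{scheme}
|\widetilde K_j| \, \widetilde\rho_j = H_j(\rho)
:= |K_j| \rho_j - \Delta t \bigl( G_{j+1}(\rho) - G_j(\rho) \bigr), \qquad
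\rho^{n+1} := \Pi^{n+1} \widetilde\rho.
\end{equation}
Finally, $\rho_\Delta(\cdot,t) := \rho^n$ for $t \in \co{t^n, t^{n+1}}$.

\begin{remark}
The scheme of \cite{Sylla} has this form. There, the two grid points surrounding an interface are
replaced by the interface. When it passes a grid point, one cell is split into two cells with equal
values and two cells are merged, which is what $\Pi^{n+1}$ does. Around a crossing, during a time
that tends to zero with $\Delta x$, two gates are replaced by one with the mean position, the mean
speed and the smaller capacity; thus \eqref{consistent} holds. (If this speed $v$ is negative, the
capacity must be kept at least $-v$, or the values could leave the domain $[0,1]$ of $f$.) In
\cite{Sylla}, $\rho_\Delta$ is constant on the moving cells. This changes it only within
$O(\Delta x)$ of the gates and has no effect on a.e.\ convergence.
\end{remark}

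\subsection{Stability and the discrete Kato inequality}

\begin{lemma}\label{lem:kato}
(i) The transport $\rho \mapsto \widetilde\rho$ is order preserving. It fixes a constant
$\kappa \in [0,1]$ if $c \geq F_v(\kappa)$ at every gate. The scheme takes its values in $[0,1]$.

(ii) Let $\rho$ and $\sigma$ be transported with gates that differ only by their capacities, $c_j$
and $c_j'$ respectively. Set $d_j := |c_j - c_j'|$ at gates and $d_j := 0$ at the other nodes, and
let $\Phi_j := G_j(\rho \vee \sigma) - G_j(\rho \wedge \sigma)$, computed with $c_j$. Then
\begin{equation}\label{kato}
|\widetilde K_j| \, |\widetilde\rho_j - \widetilde\sigma_j|
\leq |K_j| \, |\rho_j - \sigma_j| - \Delta t \, (\Phi_{j+1} - \Phi_j) + \Delta t \, (d_j + d_{j+1}).
\end{equation}
\end{lemma}

\begin{proof}
(i) $H_j$ is nondecreasing in $\rho_{j \pm 1}$, and also in $\rho_j$ because
$|K_j| \geq \Delta x \geq 2 L \Delta t$. Under the stated condition,
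$G_j(\kappa) = f(\kappa) - v_j \kappa$ at every node, so $H_j(\kappa) = |\widetilde K_j| \kappa$.
The condition always holds for $\kappa = 0$ and $\kappa = 1$, so $[0,1]$ is invariant.

(ii) By monotonicity,
$|H_j(\rho) - H_j(\sigma)| \leq H_j(\rho \vee \sigma) - H_j(\rho \wedge \sigma)$, and the
right-hand side equals the first two terms on the right of \eqref{kato}. Changing the capacities
changes $H_j(\sigma)$ by at most $\Delta t \, (d_j + d_{j+1})$.
\end{proof}

\subsection{Compactness and convergence}

The scheme has a discrete potential. Let $N^0$ be the piecewise affine interpolant of
$-\int_0^x \rho_o$ at the nodes of step $0$. Given $N^n$, assign the value
\begin{equation}\label{schemeN}
N^n(\chi_j) + \Delta t \, G_j(\rho^n) \quad \text{to the point} \quad \chi_j + v_j \Delta t
\end{equation}
and interpolate linearly. By \eqref{scheme}, the resulting function has slope $-\widetilde\rho$. Let
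$N^{n+1}$ be its interpolant at the nodes of step $n+1$. By induction, $\p_x N^n = -\rho^n$. All
these functions are $1$-Lipschitz, the fluxes are bounded and the cells have length $O(\Delta x)$,
so $|N^{n+1} - N^n| \leq C \Delta x$. Thus $N_\Delta(\cdot,t) := N^n$ for $t \in \co{t^n,t^{n+1}}$
satisfies
\begin{equation}\label{equi}
|N_\Delta(z) - N_\Delta(z')| \leq C \bigl( |z - z'| + \Delta x \bigr).
\end{equation}

Let $\Omega_o$ be the set of points $(x,t) \in \Omega$ with $t \notin E$ that lie on no interface.
It is open and has full measure. By \eqref{consistent}, on each compact subset of $\Omega_o$ and for
small $\Delta x$, \eqref{scheme} is the Engquist--Osher scheme on the uniform grid.

\begin{lemma}[One-sided Lipschitz bound]\label{lem:osl}
Let $0 \leq d \leq 1$ and $\alpha := \lambda\mu/4$. Suppose that four consecutive values
$u_0, \dots, u_3 \in [0,1]$ satisfy $u_{l-1} - u_l \leq d$ for $l = 1,2,3$. After one step of the
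uniform Engquist--Osher scheme, the two middle values satisfy $u_1' - u_2' \leq d - \alpha d^2$.
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{lemma}[Pointwise convergence]\label{lem:pointwise}
Suppose that $N_\Delta \to N$ locally uniformly along a sequence $\Delta x \to 0$. If $\p_x N$
exists at $z_o \in \Omega_o$, then $\rho_\Delta(z_\Delta) \to -\p_x N(z_o)$ whenever
$z_\Delta \to z_o$.
\end{lemma}

\begin{proof}
We have $\mu \leq f'(0) - f'(1) \leq 2L$, so $\alpha \leq 1/4$. The sequence $\delta_0 := 1$,
$\delta_{m+1} := \delta_m - \alpha \delta_m^2$ stays in $\mathopen]0,1]$ and satisfies
$1/\delta_{m+1} \geq 1/\delta_m + \alpha$. Hence $\delta_m \leq 1/(\alpha m)$. Fix $\ell > 0$ small
and let $m := \lfloor \ell / \Delta x \rfloor$. For cells near $z_o$, the domain of dependence over
the last $m$ steps lies in a fixed compact subset of $\Omega_o$. Applying Lemma \ref{lem:osl} $m$
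times gives $\rho^n_{j-1} - \rho^n_j \leq \delta_m \leq C \Delta x$ there. So, in a fixed
neighborhood of $z_o$,
\[
\rho_\Delta(x,t) \leq \rho_\Delta(x',t) + C (x' - x + \Delta x) \quad \text{for } x < x'.
\]
Averaging over intervals of small length $\eps$ on either side of $x$, we find
\[
\frac{N_\Delta(x - \eps,t) - N_\Delta(x,t)}{\eps} - C(\eps + \Delta x)
\leq \rho_\Delta(x,t) \leq
\frac{N_\Delta(x,t) - N_\Delta(x + \eps,t)}{\eps} + C(\eps + \Delta x).
\]
Take $(x,t) = z_\Delta$, let $\Delta x \to 0$, and then let $\eps \to 0$.
\end{proof}

\begin{theorem}\label{th:convergence}
Assume \eqref{flux} and \eqref{assumption}, and let $\rho_o \in \Lp{\infty}(\R,[0,1])$. As
$\Delta x \to 0$ under \eqref{cfl} and \eqref{consistent}, the whole family $(\rho_\Delta)_\Delta$
converges a.e.\ in $\Omega$ to an admissible entropy solution to \eqref{problem}, and
$(N_\Delta)_\Delta$ converges locally uniformly to its potential.
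\end{theorem}

\begin{proof}
By \eqref{equi} and the Arzel\`a--Ascoli theorem, every sequence $\Delta x \to 0$ has a subsequence
along which $N_\Delta$ converges locally uniformly to a Lipschitz function $N$, with
$N(x,0) = -\int_0^x \rho_o$. Set $\rho := -\p_x N$. By Lemma \ref{lem:pointwise}, for a.e.\
$z \in \Omega$, the values of the two cells adjacent to the node nearest to $z$ tend to $\rho(z)$.
In particular $\rho_\Delta \to \rho$ a.e., and the flux $G_j$ at that node tends to $f(\rho(z))$.

\smallskip
\textbf{Step 1: the potential and the constraints.} Sum \eqref{schemeN} at the grid point nearest to
a vertical segment contained in $\Omega_o$. Dominated convergence gives $\p_t N = f(\rho)$ a.e., so
$N$ is the potential of $\rho$. If steps $n$ and $n+1$ are regular, the gate of $\Gamma_i$ moves
from $y_i(t^n)$ to the node $y_i(t^{n+1})$, and \eqref{schemeN} gives
\[
N^{n+1}(y_i(t^{n+1})) \leq N^n(y_i(t^n)) + \int_{t^n}^{t^{n+1}} q_i.
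\]
Summing over compact subintervals of $\oo{s_i,T_i} \setminus E$ and passing to the limit, we get
\eqref{constraintN}. By Lemma \ref{lem:potential}, $\rho$ satisfies condition (ii) of Definition
\ref{def:solution}.

\smallskip
\textbf{Step 2: the entropy inequalities.} Fix $\kappa$ and $\varphi$ as in \eqref{entropy}. In step
$n$, let $\varphi^{n+1} := \varphi(\cdot,t^{n+1})$ and let $\varphi_j$ be its mean over $K_j$. On
$\widetilde K_j$ we have $\Pi^{n+1} \varphi^{n+1} = \varphi_j$, except for the boundedly many cells
next to a gate of step $n$ or $n+1$, where the difference is $O(\Delta x)$. Since
$|\rho^{n+1} - \kappa| \leq \Pi^{n+1} |\widetilde\rho - \kappa|$,
\[
\int_\R |\rho^{n+1} - \kappa| \, \varphi^{n+1}
\leq \int_\R |\widetilde\rho - \kappa| \, \Pi^{n+1} \varphi^{n+1}
= \sum_j |\widetilde K_j| \, |\widetilde\rho_j - \kappa| \, \varphi_j + O(\Delta x^2).
\]
Apply \eqref{kato} with $\sigma \equiv \kappa$ and $c_j' := c_j \vee F_{v_j}(\kappa)$. Then
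$\widetilde\sigma \equiv \kappa$, and $d_j = (F_{v_j}(\kappa) - c_j)^+ \leq \max f$ at the gates.
Multiplying by $\varphi_j$ and summing by parts in $j$, we obtain
\[
\int_\R \bigl( |\rho^{n+1} - \kappa| - |\rho^n - \kappa| \bigr) \varphi^{n+1}
\leq \Delta t \sum_j \Phi_j \, (\varphi_j - \varphi_{j-1})
+ \Delta t \sum_j d_j \, (\varphi_j + \varphi_{j-1}) + O(\Delta x^2).
\]
Now sum over the $O(1/\Delta x)$ steps that meet the support of $\varphi$. The errors add up to
$O(\Delta x)$, and the three other terms converge by dominated convergence, as follows.
\begin{itemize}
\item The left-hand side becomes
$-\iint |\rho_\Delta - \kappa| \p_t \varphi - \int |\rho^0 - \kappa| \varphi(\cdot,0)$. Here
$\rho_\Delta \to \rho$ and $\rho^0 \to \rho_o$ a.e.
\item We have $\varphi_j - \varphi_{j-1} = \Delta x \, \p_x \varphi(\chi_j,t^n) + O(\Delta x^2)$,
except at boundedly many nodes per step, where it is $O(\Delta x)$. The $\Phi_j$ are bounded. At the
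node nearest to a.e.\ point, they tend to
$f(\rho \vee \kappa) - f(\rho \wedge \kappa) = \Phi(\rho,\kappa)$. So the first term on the right
tends to $\iint \Phi(\rho,\kappa) \p_x \varphi$.
\item The second term on the right becomes the time integral of a bounded step function. Let
$t \notin E$ be a Lebesgue point of $\dot y_i$ and $q_i$ for all $i$ with $s_i < t < T_i$. By
\eqref{consistent}, the value of that function at $t$ tends to the sum over these $i$ of
$2 (F_{\dot y_i(t)}(\kappa) - q_i(t))^+ \varphi(y_i(t),t)$.
\end{itemize}
This proves \eqref{entropy}, so $\rho$ is an admissible entropy solution.

\smallskip
\textbf{Step 3: the whole family.} By Theorem \ref{th:uniqueness}, $N$ does not depend on the
subsequence. Hence the whole family $(N_\Delta)_\Delta$ converges to $N$. Lemma \ref{lem:pointwise}
then gives $\rho_\Delta \to \rho$ at every point of $\Omega_o$ where $\p_x N$ exists.
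\end{proof}

\section{Stability and well-posedness}
\label{sec:wp}

For every $t \in \co{0,T}$, we write $\rho(t) := -\p_x N(\cdot,t)$. This is the representative of
$\rho$ that is weak-$*$ continuous in time.

\begin{theorem}\label{th:stability}
Let $\rho$ and $\sigma$ be admissible entropy solutions for the same trajectories, with data
$\rho_o$ and $\sigma_o$, and with constraints $(q_i)_i$ and $(q_i')_i$ satisfying
\eqref{assumption}. Then for every $t \in \co{0,T}$,
\begin{equation}\label{stability}
\|\rho(t) - \sigma(t)\|_{\Lp{1}(\R)} \leq \|\rho_o - \sigma_o\|_{\Lp{1}(\R)}
+ 2 \sum_{i=1}^J \int_{\oo{s_i,T_i} \cap \oo{0,t}} |q_i - q_i'|.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\rho_o - \sigma_o \in \Lp{1}(\R)$. Run the scheme for both problems with the
basic choice of gates, so that only the capacities differ. Since
$|\Phi_j| \leq L (|\rho_{j-1} - \sigma_{j-1}| + |\rho_j - \sigma_j|)$, the fluxes cancel when
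\eqref{kato} is summed over $j$. Averaging does not increase the $\Lp{1}$ norm, so
\[
\|\rho^{n+1} - \sigma^{n+1}\|_{\Lp{1}} \leq \|\rho^n - \sigma^n\|_{\Lp{1}}
+ 2 \sum_{i=1}^J \int_{\oo{s_i,T_i} \cap \oo{t^n,t^{n+1}}} |q_i - q_i'|.
\]
Hence \eqref{stability} holds for $\rho_\Delta$ and $\sigma_\Delta$. By Theorems
\ref{th:uniqueness} and \ref{th:convergence}, their potentials converge locally uniformly to those
of $\rho$ and $\sigma$. Thus $\rho_\Delta(t) - \sigma_\Delta(t)$ converges weak-$*$ to
$\rho(t) - \sigma(t)$ for every $t$, and we conclude by lower semicontinuity of the norm.
\end{proof}

\begin{corollary}\label{cor:wp}
Under \eqref{flux} and \eqref{assumption}, for every $\rho_o \in \Lp{\infty}(\R,[0,1])$, Problem
\eqref{problem} has exactly one admissible entropy solution. It is the a.e.\ limit of the scheme
\eqref{scheme} and it satisfies \eqref{stability}.
\end{corollary}

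\begin{proof}
Combine Theorems \ref{th:uniqueness}, \ref{th:convergence} and \ref{th:stability}.
\end{proof}

\begin{remark}
Locally Lipschitz trajectories and locally bounded constraints on $\co{0,+\infty}$ are covered by
applying the corollary for each finite $T$, since the solutions agree by uniqueness. With $J = 1$,
this gives the single trajectory results of \cite{Sylla}.
\end{remark}

\begin{remark}
The stability estimate of \cite{Sylla} is stated for germ solutions. These satisfy the Kruzhkov
inequalities away from the interfaces. On an interface of speed $v$ and constraint $q$, they have
strong traces $\rho_l$, $\rho_r$ with $g := F_v(\rho_l) = F_v(\rho_r) \leq q$, and $g = q$ if
$\rho_l > \rho_r$. Their entropy production there is
\[
\bigl(g - F_v(\kappa)\bigr) \bigl( \sgn(\rho_r - \kappa) - \sgn(\rho_l - \kappa) \bigr).
\]
It is nonpositive by concavity if $\rho_l < \kappa < \rho_r$, it equals $2(F_v(\kappa) - q)$ if
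$\rho_r < \kappa < \rho_l$, and it vanishes otherwise. Germ solutions therefore satisfy Definition
\ref{def:solution}, and Theorem \ref{th:stability} applies to them.
\end{remark}

\appendix

\section{Proof of the one-sided Lipschitz bound}
\label{app}

We prove Lemma \ref{lem:osl}. The functions $f_\pm$ are concave and $\Ck{1}$, with
$f_+' \geq 0 \geq f_-'$ and $f_+' - f_-' = |f'|$. The scheme gives
\[
D := u_1' - u_2' = u_1 - u_2 + \lambda \bigl[ f_+(u_0) - 2 f_+(u_1) + f_+(u_2)
+ f_-(u_1) - 2 f_-(u_2) + f_-(u_3) \bigr].
\]
By \eqref{cfl}, $D$ is nondecreasing in $u_1$ and nonincreasing in $u_2$. Raising $u_1$ and lowering
$u_2$ within $[0,1]$ preserves the inequalities $u_0 - u_1 \leq d$ and $u_2 - u_3 \leq d$. Since
$d \leq 1$, we may therefore assume that $u_1 - u_2 = d$. Concavity gives
$f_+(u_0) - f_+(u_1) \leq d \, f_+'(u_1)$ and $f_-(u_3) - f_-(u_2) \leq -d \, f_-'(u_2)$, whence
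\[
D \leq d - \lambda \int_{u_2}^{u_1}
\Bigl[ \bigl(f_+'(s) - f_+'(u_1)\bigr) + \bigl(f_-'(u_2) - f_-'(s)\bigr) \Bigr] \dd s.
\]
Let $u_*$ be the point of $[u_2,u_1]$ nearest to $\overline{\rho}$. Then $f_+'' \leq -\mu$ on
$\oo{u_2,u_*}$ and $f_-'' \leq -\mu$ on $\oo{u_*,u_1}$. So the integrand is at least $\mu |s - u_*|$,
and the integral is at least $\mu d^2/4$. This gives $D \leq d - \alpha d^2$. \qed

\end{document}
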